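\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\lc}{\langle}
\newcommand{\rc}{\rangle}

\begin{document}

\begin{abstract}
We prove that every smooth function on the sphere $S^{4n+3}$, $n\ge 1$, is the scalar curvature of a quaternionic contact structure. The same holds on every toric 3-Sasakian reduction of a sphere. On each of these manifolds we exhibit, in closed form, a path of quaternionic contact structures which starts at the qc-Einstein one and along which the qc-Yamabe constant tends to $-\infty$.
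\end{abstract}

\title[Quaternionic contact manifolds of prescribed scalar curvature]
{Quaternionic contact manifolds of prescribed scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

Quaternionic contact (qc) structures were introduced by Biquard \cite{Biq} as the conformal infinities of quaternionic K\"ahler metrics. Much of the work on them concerns the qc-scalar curvature within one conformal class. This is the setting of the qc Yamabe problem \cite{W,IMV1,IP}. The qc-Einstein manifolds of positive, zero and negative scalar curvature, whose structure equations are given in \cite{IMV2}, serve as its models. Here we fix the manifold instead of the conformal class, and ask which functions occur as qc-scalar curvatures.

The Riemannian question was answered by Kazdan and Warner \cite{KW}. Their solution depends on Aubin's theorem \cite{Au} that every compact manifold of dimension at least three has a metric of negative scalar curvature, which is proved by altering a metric inside a ball. This method is not available in qc geometry. The conformal class is determined by the contact distribution, and the distribution has to satisfy an overdetermined system of differential equations. The infinite dimensional families of qc structures on the sphere which come from \cite{LeB,Biq,D} are small perturbations of the standard structure, so their Yamabe constants are positive. The familiar compact examples of negative scalar curvature come from lattices and Kleinian groups, see \cite{SW}, and have infinite fundamental group. As far as we know, the literature contains no simply connected compact qc manifold with negative Yamabe constant.

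By a \emph{toric reduction} we mean a connected 3-Sasakian manifold obtained by reducing a sphere $S^{4\ell-1}$ by a closed subgroup of the maximal torus of $Sp(\ell)$, see \cite{BGM,BGMR}. Besides the spheres, this class contains infinitely many homotopy types in each dimension $4n+3\ge7$, and seven dimensional manifolds with any given second Betti number. Our main result solves the Kazdan--Warner problem on all of them.

\begin{thrm}\label{t:main}
Let $M^{4n+3}$, $n\ge1$, be the sphere or any other toric reduction.
\begin{enumerate}[a)]
\item There is a real analytic path $\eta^t$, $0\le t<1$, of qc structures on $M$, starting at the 3-Sasakian one, whose qc-Yamabe constant tends to $-\infty$ as $t\to1$.
\item Every smooth function on $M$ is the qc-scalar curvature of a qc structure. The latter can be joined to the 3-Sasakian structure by a path of qc structures.
\end{enumerate}
\end{thrm}

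In particular, the sign of the qc-Yamabe constant is determined neither by the manifold nor by the deformation class of the structure, even when this class contains a qc-Einstein structure. In dimension seven, all our structures satisfy Duchemin's integrability condition \cite{D}.

The path is given by the following formula, which applies to every 3-Sasakian manifold with a continuous symmetry.

\begin{thrm}\label{t:def}
Let $(M^{4n+3},\eta)$, $\eta=(\eta_1,\eta_2,\eta_3)$, be a 3-Sasakian manifold, and let $K$ be a vector field with $\mathcal L_K\eta=0$ and $|K|<1$. Let $K_H$ be the horizontal part of $K$ and put $m=\eta(K):M\to\mathbb R^3$. Then
\begin{equation}\label{e:eta}
\eta^K=\eta-\frac{m\times dm}{2\big(1+\sqrt{1-|m|^2}\big)}
\end{equation}
defines a qc structure on $M$. Its volume form and its normalized qc-scalar curvature are
\begin{equation}\label{e:volscal}
\Vol^K=(1-|K|^2)\,\Vol,\qquad S^K=2+\frac{2}{1-|K|^2}\Big(\frac2n|K_H|^2-|m|^2\Big).
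\end{equation}
If a function $f$ is invariant under $K$ and under the Reeb fields of $\eta$, then its horizontal gradient with respect to $\eta^K$ satisfies
\begin{equation}\label{e:grad}
|\nabla f|_{\eta^K}^2\le\frac{1-|m|^2}{1-|K|^2}\,|\nabla f|_\eta^2 .
\end{equation}
\end{thrm}

Formula \eqref{e:eta} comes from a hyper-K\"ahler reduction \cite{HKLR,Sw} along a timelike Killing field. Reductions of this kind were used by Galicki \cite{Ga} to deform the quaternionic hyperbolic metric, and conformal infinities of Galicki's metrics appear in dimension seven in \cite{D}. The description of a qc structure by a null cone is the one behind the qc Fefferman construction \cite{Biq,Alt}. The new points are the exact formulas \eqref{e:volscal} and their consequence for the Yamabe constant. The function $S^K$ is larger than $2$ wherever $K$ is horizontal and non-zero, so the negativity is not visible pointwise. It comes from a Hardy-type estimate near the set where $K$ is vertical and has maximal length. The passage from a) to b) adapts the rearrangement argument of \cite{KW}.

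The method needs a symmetry. It proves Theorem~\ref{t:main} for the wider class of 3-Sasakian manifolds in Definition~\ref{d:adm}, but it does not decide whether every compact qc manifold can be deformed to one of negative scalar curvature.

Theorem~\ref{t:def} is proved in Section~\ref{s:def}. The Yamabe constant is estimated in Section~\ref{s:yam}, and the proof of Theorem~\ref{t:main} is completed in Section~\ref{s:kw}.

\begin{conv}\
\begin{enumerate}[a)]
\item $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $s,s'\in\{1,2,3\}$. The imaginary quaternion units are $\mathbf i_1,\mathbf i_2,\mathbf i_3$, and we identify $\mathrm{Im}\,\HH=\mathbb R^3$.
\item $\{e_a\}_{a=1}^{4n}$ is an orthonormal basis of the horizontal space. A repeated index $a$ is summed.
\item If $X$ is a vector in a space with a quaternionic triple $I_1,I_2,I_3$, then $\HH X=\spn\{X,I_1X,I_2X,I_3X\}$.
\item 3-Sasakian manifolds are Riemannian, of positive scalar curvature.
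\end{enumerate}
\end{conv}

\section{Preliminaries}\label{s:prelim}

\subsection{Qc structures}
All qc structures in this paper are defined by a global $\mathbb R^3$-valued 1-form $\eta$ on a manifold $M^{4n+3}$. The kernel $H$ of $\eta$ has rank $4n$. It carries a positive definite metric $g$ and orthogonal almost complex structures $I_s$ with $I_1I_2=I_3$ and $d\eta_s(X,Y)=2g(I_sX,Y)$ for $X,Y\in H$. The Reeb fields $\xi_s$ are determined by
\begin{equation}\label{e:reeb}
\eta_s(\xi_{s'})=\delta_{ss'},\qquad (\xi_s\lrcorner\, d\eta_{s'})|_H=-(\xi_{s'}\lrcorner\, d\eta_s)|_H .
\end{equation}
They always exist if $n>1$ \cite{Biq}. If $n=1$, their existence is part of the definition \cite{D}. They span the vertical space. The 2-forms $\omega_s$ equal $g(I_s\cdot,\cdot)$ on $H$ and annihilate the vertical space. The volume form is $\Vol=\eta_1\wedge\eta_2\wedge\eta_3\wedge\omega_1^{2n}/(2n)!$.

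Let $Scal=8n(n+2)S$ be the qc-scalar curvature of the Biquard connection. Let $\alpha_s$ be its $\mathfrak{sp}(1)$-connection forms and $\rho_s$ its Ricci 2-forms. We need the identities
\begin{equation}\label{e:streq}
\begin{gathered}
d\eta_i=2\omega_i-\eta_j\wedge\alpha_k+\eta_k\wedge\alpha_j-S\,\eta_j\wedge\eta_k,\\
d\alpha_k+\alpha_i\wedge\alpha_j=2\rho_k,\qquad \rho_k(e_a,I_ke_a)=-4nS ,
\end{gathered}
\end{equation}
see \cite[Theorem 3.12]{IMV1}, \cite[Proposition 3.1]{IV} and \cite{IMV2}. They let us find $S$ without computing the connection.

\begin{lemma}\label{l:recog}
Let $\eta_s,a_s$ be 1-forms and $\omega_s$ be 2-forms on $M^{4n+3}$ such that
\begin{equation}\label{e:str}
d\eta_i=2\omega_i-\eta_j\wedge a_k+\eta_k\wedge a_j .
\end{equation}
Assume that $H=\ker\eta$ has rank $4n$, that the $\omega_s$ annihilate a complement of $H$, and that on $H$ they are the fundamental forms of a positive definite metric and a quaternionic triple $I_s$. Then $\eta$ is a qc structure, and
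\begin{equation}\label{e:S}
-4nS=(da_k+a_i\wedge a_j)(e_a,I_ke_a).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_s$ be the basis of the complement dual to $\eta_s$. On $H$, equation \eqref{e:str} gives $\xi_i\lrcorner\, d\eta_i=0$ and $\xi_i\lrcorner\, d\eta_j=a_k=-\xi_j\lrcorner\, d\eta_i$. Hence \eqref{e:reeb} holds and $\eta$ is a qc structure.

By \eqref{e:streq} and \eqref{e:str}, the forms $\gamma_s=a_s-\alpha_s-\frac S2\eta_s$ satisfy $\eta_j\wedge\gamma_k=\eta_k\wedge\gamma_j$. Evaluation on $(\xi_j,X)$ with $X\in H$ shows that they vanish on $H$. Evaluation on pairs of Reeb fields gives $\gamma_s(\xi_{s'})=0$ for $s\ne s'$ and $\gamma_j(\xi_j)+\gamma_k(\xi_k)=0$. Thus $\gamma_s=0$. It follows that $da_k+a_i\wedge a_j=2\rho_k+S\omega_k$ on $H$. The trace of this equality is \eqref{e:S}.
\end{proof}

\subsection{The conformal sub-Laplacian}
Let $\triangle_H=\nabla^2_{e_a,e_a}$ be the sub-Laplacian, and put
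\[
L=-\triangle_H+2n(n+1)S,\qquad p=\frac{n+2}{n+1}.
\]
For a positive function $u$, the normalized scalar curvature $\bar S$ of $\bar\eta=u^{1/(n+1)}\eta$ is given by the qc Yamabe equation \cite{Biq,IMV1}
\begin{equation}\label{e:yam}
Lu=2n(n+1)\,\bar S\,u^p .
\end{equation}
The operator $L$ is symmetric with respect to $\Vol$. For compact $M$, the qc-Yamabe constant is, up to a positive factor depending only on $n$,
\begin{equation}\label{e:Y}
Y(\eta)=\inf_{f>0}\frac{\mathcal E(f)}{\big(\int_Mf^{p+1}\,\Vol\big)^{2/(p+1)}},\qquad
\mathcal E(f)=\int_M\big(|\nabla f|^2+2n(n+1)Sf^2\big)\,\Vol .
\end{equation}

\subsection{Symmetries of 3-Sasakian manifolds}
Let $M$ be 3-Sasakian. Its cone $C=\mathbb R_+\times M$, with the metric $g_C=dr^2+r^2g_M$, is hyper-K\"ahler. Write $\Omega_s^C=g_C(I_s\cdot,\cdot)$, $R=r\partial_r$ and $\eta^C_s=g_C(I_sR,\cdot)$, so that $d\eta^C_s=2\Omega_s^C$. On $M=\{r=1\}$ we have
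\[
\eta_s=\eta_s^C|_{M},\qquad \xi_s=I_sR,\qquad d\eta_i=2\omega_i+2\eta_j\wedge\eta_k,\qquad S=2,
\]
and $\Vol$ is the Riemannian volume form.

A vector field $K$ with $\mathcal L_K\eta=0$ lifts to a Killing field of $C$ which commutes with $R$ and preserves each $I_s$. We shall use the following observation twice. If $A$ is a skew-symmetric endomorphism commuting with all $I_s$, then the quadratic form $X\mapsto g(AX,I_kX)$ changes sign when $X$ is replaced by $I_iX$. Therefore
\begin{equation}\label{e:tracefree}
\text{$g(A\,\cdot,I_k\,\cdot)$ has zero trace on every non-degenerate quaternionic subspace.}
\end{equation}

Put $m=\eta(K)$, so that $|K|^2=|K_H|^2+|m|^2$. On $C$ we have $d(r^2m_s)=-2g_C(I_sK,\cdot)$. By \eqref{e:tracefree} with $A=\nabla K$, the function $r^2m_s$ is harmonic. Hence $\triangle m_s=-(8n+8)m_s$, where $\triangle=\mathrm{div}\,\mathrm{grad}$ is the Riemannian Laplacian of $M$. Moreover, on $M$,
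\begin{equation}\label{e:dm}
dm_i=-2g(I_iK_H,\cdot)-2(m_j\eta_k-m_k\eta_j).
\end{equation}
It follows that $|m|^2$ is invariant under $K$ and the $\xi_s$, that $\sum_s|dm_s|^2=12|K_H|^2+8|m|^2$, and that
\begin{equation}\label{e:lapm}
\triangle|m|^2=24|K_H|^2-16n|m|^2 .
\end{equation}

\section{Proof of Theorem~\ref{t:def}}\label{s:def}

We first construct forms satisfying \eqref{e:str} on a manifold $P$ of dimension $4n+7$. They annihilate a distribution $\mathcal G$ of rank four, and we embed $M$ in $P$ transversally to $\mathcal G$. No quotient is taken, so the orbits of $K$ need not be closed. Throughout this section,
\[
v=1-|K|^2,\qquad b=1-|m|^2=v+|K_H|^2 .
\]

\subsection{The manifold $P$}
On $\HH^2$ let $\lc\cdot,\cdot\rc$ be the Euclidean metric, $I_s$ the left multiplication by $\mathbf i_s$, and $R_0$ the Euler field. Let $K_0$ be the linear vector field $K_0(y_1,y_2)=(y_2,-y_1)$. We give $C\times\HH^2$ the indefinite hyper-K\"ahler metric $\hat g=g_C-\lc\cdot,\cdot\rc$ and put
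\[
\hat R=R+R_0,\qquad \hat K=K+K_0,\qquad \zeta_s=I_s\hat R,\qquad
\hat\Omega_s=\hat g(I_s\cdot,\cdot),\qquad \hat\eta_s=\hat g(\zeta_s,\cdot),\qquad \mu_s=\hat\eta_s(\hat K).
\]
Then $d\hat\eta_s=2\hat\Omega_s$ and $d\mu_s=-2\hat g(I_s\hat K,\cdot)$. Define
\[
P=\{r=1,\ |y|=1,\ \mu_1=\mu_2=\mu_3=0\}\subset M\times S^7 .
\]

At a point of $P$, the vector $\hat R$ is null and orthogonal to $\HH\hat K$, while $\hat g(\hat K,\hat K)=-v<0$. Since $\hat g(R,I_s\hat K)=-m_s$, the projection of $R$ to $(\HH\hat K)^\perp$ is
\[
U=R-\frac1v\sum_sm_sI_s\hat K,\qquad\text{and}\qquad \nu:=\hat g(U,U)=1+\frac{|m|^2}{v}.
\]
The vector $N=U-\frac\nu2\hat R$ is orthogonal to $\HH\hat K$ and satisfies
\[
\hat g(N,N)=0,\qquad \hat g(N,\hat R)=1,\qquad \hat g(N,\zeta_s)=0 .
\]
Let $E$ be the orthogonal complement of $\HH\hat R\oplus\HH N\oplus\HH\hat K=\HH R\oplus\HH R_0\oplus\HH\hat K$. The gradients of the five functions defining $P$ span the same space as the independent vectors $\hat R,N,I_s\hat K$. So $P$ is a manifold, and
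\begin{equation}\label{e:TP}
TP=E\oplus\spn\{I_1N,I_2N,I_3N\}\oplus\mathcal G,\qquad \mathcal G=\spn\{\hat K,\zeta_1,\zeta_2,\zeta_3\}.
\end{equation}

Let $H$ and $H_0$ be the horizontal spaces of $M$ and $S^7$. The space $H\oplus H_0$ has signature $(4n,4)$. On $P$ we have $\lc I_sR_0,K_0\rc=m_s$, so $\hat K_H=\hat K-\sum_sm_s\zeta_s$ lies in $H\oplus H_0$. Its $H$-component is $K_H$, and $\hat g(\hat K_H,\hat K_H)=-v$. The space $E$ is the orthogonal complement of $\HH\hat K_H$ in $H\oplus H_0$. Hence $E$ is a positive definite quaternionic subspace of dimension $4n$. Moreover, the orthogonal projection $X_E$ of a vector $X\in H$ to $E$ satisfies
\begin{equation}\label{e:proj}
\hat g(X_E,X_E)=|X|^2+\frac1v\Big(g(X,K_H)^2+\sum_sg(X,I_sK_H)^2\Big).
\end{equation}

On $P$ we define
\[
\hat\omega_s(X,Y)=\hat\Omega_s(X_E,Y_E),\qquad a_s=-2\hat g(I_sN,\cdot),\qquad F_k=da_k+a_i\wedge a_j .
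\]

\begin{lemma}\label{l:P}
On $P$ we have $d\hat\eta_i=2\hat\omega_i-\hat\eta_j\wedge a_k+\hat\eta_k\wedge a_j$. The forms $\hat\eta_s$, $\hat\omega_s$ and $F_s$ annihilate $\mathcal G$. For an orthonormal basis $e_a$ of $E$,
\begin{equation}\label{e:trF}
F_k(e_a,I_ke_a)=-8n-\frac{16|K_H|^2}{v}+\frac{8n|m|^2}{v}.
\end{equation}
\end{lemma}

\begin{proof}
In the decomposition \eqref{e:TP}, the coefficient of $I_sN$ is $\hat\eta_s$ and the coefficient of $\zeta_s$ is $-a_s/2$. The vector $\hat K$ lies in the kernel of $\hat\Omega_s|_{TP}$. Therefore
\[
\hat\Omega_i|_{TP}=\hat\omega_i-\tfrac12\big(a_j\wedge\hat\eta_k+\hat\eta_j\wedge a_k\big),
\]
which is the first claim. It is clear that $\hat\eta_s$ and $\hat\omega_s$ annihilate $\mathcal G$.

The field $\hat K$ preserves $a_s$, and $a_s(\hat K)=0$. Hence $\hat K\lrcorner\, F_s=0$. The $\zeta_s$ are Killing fields which commute with $R$, $R_0$ and $\hat K$. Cartan's formula gives
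\[
\mathcal L_{\zeta_i}\hat\Omega_i=0,\qquad \mathcal L_{\zeta_i}\hat\Omega_j=-2\hat\Omega_k,\qquad \mathcal L_{\zeta_i}\hat\Omega_k=2\hat\Omega_j .
\]
So the $\zeta_s$ preserve $\HH\hat K$, hence $U$ and $N$, and the same three formulas hold with $a_s$ in place of $\hat\Omega_s$. Since $a_s(\zeta_{s'})=-2\delta_{ss'}$, we get
\[
\zeta_i\lrcorner\, F_k=2a_j-2a_j=0,\qquad \zeta_j\lrcorner\, F_k=-2a_i+2a_i=0,\qquad \zeta_k\lrcorner\, F_k=0 .
\]

It remains to compute the trace. Let $\hat K^\flat=\hat g(\hat K,\cdot)$. The forms $\hat g(I_s\hat K,\cdot)$ vanish on $TP$, so the definition of $N$ gives
\[
a_k=-2\eta_k^C-\frac{2m_k}{v}\hat K^\flat+\nu\hat\eta_k\qquad\text{on }P .
\]
The forms $\hat K^\flat$, $\hat\eta_s$ and $a_s$ vanish on $E$. Consequently,
\[
F_k=-4\Omega_k^C-\frac{2m_k}{v}\,d\hat K^\flat+2\nu\hat\Omega_k\qquad\text{on }E .
\]
By \eqref{e:tracefree}, the middle term does not contribute to the trace. The last term contributes $8n\nu$. For the first term, note that the $C$-component of $e_a$ lies in $H$. If $X_1,\dots,X_{4n}$ is an orthonormal basis of $H$, then \eqref{e:proj} gives
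\[
\Omega_k^C(e_a,I_ke_a)=\sum_{a,l}\hat g(e_a,X_l)^2=\sum_l\hat g\big((X_l)_E,(X_l)_E\big)=4n+\frac{4|K_H|^2}{v}.
\]
Adding the contributions, we obtain \eqref{e:trF}.
\end{proof}

\subsection{The embedding of $M$}
Consider the points $y=(c,q)\in S^7$ with $q\in\mathrm{Im}\,\HH$ and $c=\sqrt{1-|q|^2}>|q|$. They form a 3-manifold with coordinate vector fields $\partial_s=\partial/\partial q_s=(-q_s/c,\mathbf i_s)$. At these points $\lc I_sR_0,K_0\rc=2cq_s$. We claim that
\begin{equation}\label{e:dets}
\big|\det(R_0,I_1R_0,I_2R_0,I_3R_0,K_0,\partial_1,\partial_2,\partial_3)\big|=c\,(c^2-|q|^2),\qquad
\det\frac{\partial(2cq)}{\partial q}=8c\,(c^2-|q|^2).
\end{equation}
After conjugation by a unit quaternion we may assume that $q=|q|\mathbf i_1$. The first matrix then splits into four $2\times2$ blocks, formed by the pairs $(R_0,\partial_1)$, $(I_1R_0,K_0)$, $(I_2R_0,\partial_3)$ and $(I_3R_0,\partial_2)$. Their determinants are, up to sign, $1/c$, $c^2-|q|^2$, $c$ and $c$. The second matrix is diagonal, with entries $2(c^2-|q|^2)/c$, $2c$ and $2c$. This proves \eqref{e:dets}.

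Define $\sigma:M\to P$ by
\[
\sigma(x)=\big(x,(c,q)\big),\qquad c^2=\frac{1+\sqrt b}{2},\qquad q=\frac{m}{2c}.
\]
Indeed, $c^2+|q|^2=1$, $c^2-|q|^2=\sqrt b>0$ and $\mu=m-2cq=0$. Since $\lc\mathbf i_sq,dq\rc=(q\times dq)_s$, we have
\[
\sigma^*\hat\eta=\eta-q\times dq=\eta-\frac{m\times dm}{4c^2}=\eta^K .
\]

The $\HH^2$-component of a vector in $d\sigma(TM)$ is a combination of the $\partial_s$. The first determinant in \eqref{e:dets} is non-zero, so $TP=d\sigma(TM)\oplus\mathcal G$ along $\sigma$. Thus $d\sigma$ identifies $TM$ with $TP/\mathcal G\cong E\oplus\spn\{I_sN\}$, and $\ker\eta^K$ with $E$. By Lemma~\ref{l:P}, the forms $\sigma^*\hat\eta_s$, $\sigma^*\hat\omega_s$ and $\sigma^*a_s$ satisfy the hypotheses of Lemma~\ref{l:recog}. Hence $\eta^K$ is a qc structure. Since $F_k$ annihilates $\mathcal G$, the right hand side of \eqref{e:S} is given by \eqref{e:trF}. This is the formula for $S^K$.

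Let $f$ be invariant under $K$ and the $\xi_s$. Then $\nabla f\in H$, and the pull-back of $f$ to $P$ is constant along $\mathcal G$. So the horizontal gradient of $f$ with respect to $\eta^K$ corresponds to $(\nabla f)_E$. By \eqref{e:proj}, its squared length is at most $(1+|K_H|^2/v)|\nabla f|^2=(b/v)|\nabla f|^2$. This is \eqref{e:grad}.

\subsection{The volume form}
Let $\Xi=dr\wedge d|y|\wedge d\mu_1\wedge d\mu_2\wedge d\mu_3$. Dividing the volume density of $\hat g$ by $|\Xi|$ gives a density on $P$. Its contraction with $\hat K,\zeta_1,\zeta_2,\zeta_3$ is a density $\Upsilon$ on $TP/\mathcal G\cong TM$. We compute $\Upsilon$ in two ways.

First take $\hat R,N,I_s\hat K$ as the vectors transversal to $P$, and $\hat K,\zeta_s,I_sN,e_a$ as a basis of $TP$. Together they span a parallelepiped of volume $v^2$. Up to sign, $\Xi$ equals $\hat g(\hat R,\cdot)\wedge\hat g(N,\cdot)\wedge d\mu_1\wedge d\mu_2\wedge d\mu_3$, so $|\Xi|$ has the value $8v^3$ on the transversal vectors. The density $|\Vol^K|$ has the value $1$ on the vectors $I_sN,e_a$. Hence $\Upsilon=|\Vol^K|/(8v)$.

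Next take $R,R_0,\partial_s$ as the transversal vectors, and $\hat K,\zeta_s,d\sigma(X_l)$ as a basis of $TP$, where now the $X_l$ form an orthonormal basis of $TM$. Modulo the $\partial_s$ we may replace $d\sigma(X_l)$ by $X_l$. Modulo $R$ and the $X_l$ we may then replace $\hat K$ and $\zeta_s$ by $K_0$ and $I_sR_0$. So the volume of the parallelepiped is the first number in \eqref{e:dets}. The value of $|\Xi|$ on the transversal vectors is the second one. Hence $\Upsilon=|\Vol|/8$.

Therefore $\Vol^K=\pm v\,\Vol$. Replacing $K$ by $tK$, $0\le t\le 1$, shows that the sign is positive. This completes the proof of Theorem~\ref{t:def}. \qed

\section{The qc-Yamabe constant of the deformed structures}\label{s:yam}

\begin{dfn}\label{d:adm}
A compact connected 3-Sasakian manifold $M^{4n+3}$ is \emph{admissible} if it has a vector field $K$ with $\mathcal L_K\eta=0$ and $|K|\le1$, such that $|\eta(K)|=1$ on some non-empty submanifold of codimension $2n$.
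\end{dfn}

On an admissible manifold, Theorem~\ref{t:def} gives a real analytic path of qc structures
\[
\eta^t:=\eta^{tK},\qquad 0\le t<1,\qquad \eta^0=\eta .
\]

\begin{prop}\label{p:neg}
If $M$ is admissible, then $Y(\eta^t)\to-\infty$ as $t\to1$.
\end{prop}

\begin{proof}
All norms and integrals in this proof refer to the 3-Sasakian structure. Let $m=\eta(K)$ and put
\[
v=1-t^2|K|^2,\qquad b=1-t^2|m|^2,\qquad \gamma=n+\tfrac12,\qquad f=b^{-\gamma/2},\qquad A_t=\int_Mf^2 .
\]
Then $0<v\le b\le1$ and $t^2|K_H|^2=b-v$. The function $f$ is invariant under $K$ and the $\xi_s$. By \eqref{e:volscal} and \eqref{e:grad}, its energy with respect to $\eta^t$ satisfies
\[
\mathcal E_t(f)\le\int_M b\,|\nabla f|^2+4(n+1)\int_M\big(nv+2(b-v)-n(1-b)\big)f^2 .
\]
By \eqref{e:lapm} we have $\triangle b\le16n$. An integration by parts gives
\[
\int_Mb\,|\nabla f|^2=\frac{\gamma^2}{4}\int_Mb^{-\gamma-1}|\nabla b|^2=\frac\gamma4\int_Mb^{-\gamma}\triangle b\le4n\gamma A_t .
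\]
Since $4n\gamma-4n(n+1)=-2n$ and $nv+2(b-v)+nb\le(2n+2)b$, we conclude that
\begin{equation}\label{e:key}
\mathcal E_t(f)\le-2nA_t+8(n+1)^2\int_Mbf^2 .
\end{equation}

The smooth non-negative function $1-|m|^2$ vanishes on a submanifold of codimension $2n$. Near that submanifold it is bounded by a multiple of the squared distance to it. As $2\gamma>2n$, the integral of $(1-|m|^2)^{-\gamma}$ diverges. By monotone convergence, $A_t\to\infty$ as $t\to1$.

For every $\varepsilon>0$, splitting $M$ into $\{b\le\varepsilon\}$ and $\{b>\varepsilon\}$ gives
\[
\int_Mbf^2\le\varepsilon A_t+\varepsilon^{-\gamma}\,\Vol(M).
\]
Hence \eqref{e:key} implies $\mathcal E_t(f)\le-nA_t$ for $t$ close to $1$.

Finally, $f^{p-1}=b^{-\gamma/(2n+2)}$ and $\gamma<2n+2$, so $f^{p-1}v\le1$. Thus the integral of $f^{p+1}$ against the volume form $v\,\Vol$ of $\eta^t$ is at most $A_t$. By \eqref{e:Y},
\[
Y(\eta^t)\le-n\,A_t^{\,1-2/(p+1)}=-n\,A_t^{\,1/(2n+3)}\longrightarrow-\infty. \qedhere
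\]
\end{proof}

We now show that admissible manifolds are plentiful. Let $Sp(\ell)$ act on row vectors $x\in\HH^\ell$ from the right, and let $I_s$ be the left multiplication by $\mathbf i_s$. For a closed subgroup $G\subset Sp(\ell)$ with Lie algebra $\mathfrak g$, put
\[
Z=\{x\in S^{4\ell-1}:\ \lc\mathbf i_sx,xA\rc=0\ \text{ for all }A\in\mathfrak g,\ s=1,2,3\}.
\]
If $G$ acts freely on $Z$, then $M=Z/G$ is a 3-Sasakian manifold of dimension $4n+3$, where $n=\ell-1-\dim G$. The projection $Z\to M$ is a Riemannian submersion, and the contact forms of $M$ are induced by those of the sphere \cite{BGM}. We write $\mathbb C=\mathbb R+\mathbb R\mathbf i_1$.

\begin{prop}\label{p:adm}
A connected reduction $M=Z/G$ is admissible if $G\subset U(\ell)$ and $Z\cap\mathbb C^\ell\ne\emptyset$. Every toric reduction is admissible.
\end{prop}

\begin{proof}
The vector field $K(x)=x\mathbf i_1$ on the sphere has length one, preserves the contact forms and commutes with $G$. So it is tangent to $Z$, and it descends to a vector field on $M$ with $\mathcal L_K\eta=0$ and $|K|\le1$.

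On $\mathbb C^\ell$ the equations of $Z$ with $s=2,3$ hold identically. The equations with $s=1$ have gradients $\pm2\mathbf i_1xA$. Along $Z\cap\mathbb C^\ell$ these are tangent to $S^{2\ell-1}$, and they are independent because the action is free. Hence $\Lambda=(Z\cap\mathbb C^\ell)/G$ is a submanifold of $M$ of dimension $2\ell-1-2\dim G=2n+1$.

Along $\Lambda$ we have $K=\xi_1$, so $m=(1,0,0)$. By \eqref{e:dm}, the vectors $dm(\xi_2)$ and $dm(\xi_3)$ are independent there, while $dm$ vanishes on $T\Lambda$. Thus the flows of $\xi_2$ and $\xi_3$ move a small piece of $\Lambda$ through a submanifold of dimension $2n+3$. It has codimension $2n$, and $|m|=1$ on it. This proves the first claim.

Now let $G$ be contained in the diagonal torus, with weights $w_1,\dots,w_\ell\in\mathfrak g^*$. A unit vector $z\in\mathbb C^\ell$ lies in $Z$ exactly when $\sum_l|z_l|^2w_l=0$. Since $\dim G<\ell$, there is a relation $\sum_lc_lw_l=0$ with $\sum_l|c_l|=1$. Right multiplication of the $l$-th coordinate by $\mathbf i_2$ is an element of $Sp(\ell)$ which normalizes the torus and changes the sign of $w_l$. After such conjugations, which do not change $M$, we may assume that all $c_l\ge0$. Then $(\sqrt{c_1},\dots,\sqrt{c_\ell})\in Z\cap\mathbb C^\ell$.
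\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:kw}

Part a) follows from Propositions~\ref{p:neg} and \ref{p:adm}. We prove part b) for every admissible $M$.

Let $L_t$ be the conformal sub-Laplacian of $\eta^t$, and let $\lambda_1(t)<\lambda_2(t)\le\dots$ be its eigenvalues. The first one is simple and has a positive eigenfunction, by Bony's maximum principle \cite{Bo}. We have $\lambda_1(0)=4n(n+1)>0$. By Proposition~\ref{p:neg}, $\lambda_1(t)<0$ for $t$ close to $1$.

The horizontal distribution depends on $t$, so we compare the operators $L_t$ on the ordinary $L^2$-Sobolev spaces $W^l$. The horizontal vector fields and their first brackets span $TM$. Hence the subelliptic estimate for sums of squares of step two holds \cite{RS}:
\begin{equation}\label{e:sub}
\|u\|_{W^{l+1}}\le C_l\big(\|L_tu\|_{W^l}+\|u\|_{L^2}\big).\end{equation}
The constant is controlled by finitely many derivatives of the coefficients of $L_t$, and of the coefficients which express the coordinate fields through horizontal fields and their brackets. It is therefore uniform on each compact interval $J\subset[0,1)$.

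Choose $\beta$ with $L_t+\beta\ge1$ for $t\in J$. By \eqref{e:sub}, the operators $G_t=(L_t+\beta)^{-1}$ are uniformly bounded from $W^l$ to $W^{l+1}$. In the identity
\[
G_t-G_{t'}=G_t(L_{t'}-L_t)G_{t'},
\]
the middle factor loses two derivatives and each outer factor gains one. So, for $l\ge1$, the $G_t$ are compact operators on $W^l$ which depend continuously on $t$ in norm. In particular, the eigenvalues of $L_t$ are continuous in $t$.

\begin{lemma}\label{l:nondeg}
For each choice of sign there are $t\in(0,1)$, a non-zero constant $\kappa$ of that sign, and a smooth positive function $u$, such that $L_tu=\kappa u^p$ and the operator $D=L_t-p\kappa u^{p-1}$ has trivial kernel.
\end{lemma}

\begin{proof}
By continuity, there is a zero $t_0$ of $\lambda_1$ which is a limit of points where $\lambda_1$ has the given sign. Let $\phi>0$ span the kernel of $L_{t_0}$. Fix $l>4n+3$, so that $W^l$ is an algebra of continuous functions. For $(u,\kappa)\in W^l\times\mathbb R$ near $(\phi,0)$, consider the equations
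\[
u-G_t(\beta u+\kappa u^p)=0,\qquad \int_M(u-\phi)\,\Vol=0 .
\]
They hold at $(t,u,\kappa)=(t_0,\phi,0)$. There the derivative with respect to $(u,\kappa)$ is
\[
(w,\dot\kappa)\longmapsto\Big(w-G_{t_0}(\beta w+\dot\kappa\phi^p),\ \int_Mw\,\Vol\Big),
\]
a compact perturbation of the identity. An element of its kernel satisfies $L_{t_0}w=\dot\kappa\phi^p$. Integration against $\phi$, with the volume form of $\eta^{t_0}$, gives $\dot\kappa=0$. Then $w$ is a multiple of $\phi$ with zero integral, so $w=0$.

The implicit function theorem now gives solutions $(u_t,\kappa_t)$ for $t$ near $t_0$, which tend to $(\phi,0)$ as $t\to t_0$. The functions $u_t$ are positive, they are smooth because $G_t$ gains a derivative, and they satisfy $L_tu_t=\kappa_tu_t^p$. Integration against a positive first eigenfunction of $L_t$ shows that $\kappa_t$ has the sign of $\lambda_1(t)$. We choose $t$ close to $t_0$ for which this is the given sign.

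Suppose $\kappa_t<0$. The operator $L_t-\kappa_tu_t^{p-1}$ annihilates a positive function, hence is non-negative. So
\[
D=\big(L_t-\kappa_tu_t^{p-1}\big)+(p-1)|\kappa_t|\,u_t^{p-1}
\]
is positive definite.

Suppose $\kappa_t>0$. Then $Du_t=(1-p)\kappa_tu_t^p<0$, so the first eigenvalue of $D$ is negative. Its second eigenvalue tends to $\lambda_2(t_0)>0$ as $t\to t_0$. In both cases $\ker D=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} b)]
Let $h\in C^\infty(M)$. If $h\equiv0$, take $t_0$ with $\lambda_1(t_0)=0$ and a positive function $\phi\in\ker L_{t_0}$. By \eqref{e:yam}, the structure $\phi^{1/(n+1)}\eta^{t_0}$ has zero qc-scalar curvature.

Otherwise, choose $x_0$ with $h(x_0)\ne0$. Let $t,\kappa,u$ be given by Lemma~\ref{l:nondeg} for the sign of $h(x_0)$, and put $h_0=\kappa h/h(x_0)$. This is a positive multiple of $h$, and $h_0(x_0)=\kappa$.

Fix an exponent $q>4n+6$. Let $\mathcal S^{2,q}$ be the Folland--Stein space of functions whose horizontal derivatives of order at most two, with respect to $\eta^t$, lie in $L^q$. It embeds in $C^0(M)$, and $D:\mathcal S^{2,q}\to L^q$ is a Fredholm operator of index zero with smooth kernel \cite{RS}. By Lemma~\ref{l:nondeg}, $D$ is an isomorphism. The map
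\[
\Phi:\{w\in\mathcal S^{2,q}:w>0\}\longrightarrow L^q,\qquad \Phi(w)=w^{-p}L_tw,
\]
is smooth, $\Phi(u)=\kappa$, and its derivative at $u$ is $u^{-p}D$. Hence the image of $\Phi$ contains a neighborhood of the constant $\kappa$ in $L^q$.

Since $M$ is connected, it contains smoothly embedded closed balls whose complements have arbitrarily small volume. Such balls exist, for example, in the complement of the cut locus of a point. Each of them is carried into any given neighborhood of $x_0$ by a diffeomorphism $\varphi$ isotopic to the identity. In this way $h_0\circ\varphi$ can be made arbitrarily close to $\kappa$ in $L^q$. For a suitable $\varphi$ we therefore find a positive $w\in\mathcal S^{2,q}$ with
\[
L_tw=(h_0\circ\varphi)\,w^p .
\]
By subelliptic regularity \cite{RS}, $w$ is smooth.

Equation \eqref{e:yam} shows that the qc-scalar curvature of $(\varphi^{-1})^*\big(w^{1/(n+1)}\eta^t\big)$ is $Bh$ for a constant $B>0$. Multiplying the contact form by $B$ divides the scalar curvature by $B$, and gives a qc structure with $Scal=h$. It is obtained from $\eta$ by the path $\eta^t$, a conformal change and an isotopy, so it can be joined to $\eta$ by a path of qc structures.
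\end{proof}

\end{document}
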